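# Fast Mixing in Almost All Noisy Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a cellular automaton on $\mathbb Z^d$ with $q$ states and radius $r$. After each update, every site is reset to a uniform symbol with probability $\varepsilon$. Toom and Gács constructed rules which remember their initial condition forever despite such noise. Most rules are believed to forget it, but proofs at low noise have required special structure, such as nilpotency or surjectivity.

We prove that almost every rule forgets. Let $M$ be the size of the rule table. In every dimension, all but a vanishing proportion of rules are exponentially ergodic, simultaneously for all $\varepsilon\ge(\log M)^{-c}$. This holds whether the radius, the alphabet or both grow. For a fixed alphabet and $K$ neighbours, we allow arbitrary noise matrices whose entries are at least of order $(\log K)/K$.

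Finally, we consider the whole parameter cube of one-dimensional binary probabilistic cellular automata of radius $r$. We show that the volume of its ergodic part tends to $1$ as $r\to\infty$.

*Keywords:* probabilistic cellular automata, positive rates, random rules, mixing times, path coupling

*MSC 2020 subject classifications:* 60K35, 60J10; 37B15, 68Q80

## 1 Introduction to Model, Main Results and Outline

### 1.1 Introduction to Model

Fix a dimension $d\ge1$. For integers $q\ge2$ and $r\ge1$, write
$$A:=\mathbb Z/q\mathbb Z,\qquad \mathcal N:=\{-r,\dots,r\}^d,\qquad K:=|\mathcal N|,\qquad \mathcal W:=A^{\mathcal N},\qquad M:=|\mathcal W|=q^K.$$
We call the elements of $\mathcal W$ *windows*. A *table* $p$ assigns to each window $w$ a probability distribution $p(w)$ on $A$, called a *row*. It defines a *probabilistic cellular automaton* (PCA) $(X^t)_{t\ge0}$ on $A^{\mathbb Z^d}$.

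> Given the past, the symbols $X^t_i$, $i\in\mathbb Z^d$, are independent. The law of $X^t_i$ is $p(w)$, where $w=(X^{t-1}_{i+j})_{j\in\mathcal N}$.

A *rule* is a map $f:\mathcal W\to A$, and a *noise matrix* is a stochastic matrix $\theta$ on $A$. Together they give the table $p(w):=\theta(f(w),\cdot)$. *Uniform noise of level* $\varepsilon$ is the matrix
$$\theta(a,b)=(1-\varepsilon)\mathbf 1\{a=b\}+\varepsilon/q.$$

We say that a PCA is *exponentially ergodic*, with *halving time* $\ell$, if it has an invariant distribution $\Pi$ such that
$$\bigl\|\mathbb P_x(X^t_J\in\cdot)-\Pi_J\bigr\|_{\mathrm{TV}}\le|J|\,2^{-\lfloor t/\ell\rfloor}\tag{1.1}$$
for all initial states $x$, all $t\ge0$ and all finite $J\subseteq\mathbb Z^d$. In particular, $\Pi$ is then the only invariant distribution.

Marcovici, Sablik and Taati [MST19, §1] observe that most cellular automata appear to become ergodic under very weak noise. They also stress that this is hard to prove even when simulations are unambiguous. We count rules in the usual way [BT09] and ask the following.

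> At a given noise level, however small, does the proportion of ergodic rules tend to $1$ as the rule space grows?

The rule is chosen once and then used at every site and time. The initial state may depend on it.

### 1.2 Statement of Results

Our first theorem answers this question along every sequence of rule spaces. It also lets the noise level tend to $0$.

**Theorem A (Almost All Rules).** *There is a constant $c=c(d)>0$ with the following property. Let $M=q^K$ be sufficiently large and let $f$ be a uniformly random rule. With probability at least*
$$1-\exp\bigl(-\exp((\log M)^c)\bigr),$$
*the rule $f$ with uniform noise of level $\varepsilon$ is exponentially ergodic for every $\varepsilon\in[(\log M)^{-c},1]$.*

*Proof References.* Large neighbourhoods are handled in Corollary 4.4 and large alphabets in Theorem 5.1. They are combined in §6. △

When the alphabet is fixed, the noise may be biased and may be chosen after the rule.

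**Theorem B (Arbitrary Noise Matrices).** *For all $d$ and $q$, there is a constant $C$ with the following property. Let $C(\log K)/K\le\varepsilon\le1$, and let $(f(w))_{w\in\mathcal W}$ be iid with an arbitrary law on $A$. With probability at least $1-\exp(-e^{\varepsilon K/10})$, the rule $f$ is exponentially ergodic under every noise matrix whose entries are all at least $\varepsilon/q$.*

A binary table is a point of the cube $[0,1]^{2^K}$, and ergodicity criteria are often compared by the volume which they cover. A typical point has rows exponentially close to being deterministic, so it is not covered by Theorem B.

**Theorem C (Volume of the Ergodic Region).** *Let $d=1$ and $q=2$. Outside a subset of $[0,1]^{2^K}$ of Lebesgue measure $O(K^{-1/8})$, every table is exponentially ergodic.*

Thus the one-dimensional positive rates conjecture, which is false in general, holds on asymptotically all of the parameter space.

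*Proof References.* Theorems B and C are deduced from Theorem 4.1, in §4.4 and §4.5 respectively. △

**Remark.** In all three theorems the halving time $\ell$ is at most polynomial in $\log M$. The same tables satisfy (1.1) on every torus $(\mathbb Z/n\mathbb Z)^d$ with $n>4r\ell$, and so mix there in time $O(\ell\log n)$; see Lemma 3.1. △

**Remark.** We do not prove that a typical rule is ergodic for *all* $\varepsilon>0$. Noise below the stated thresholds, which vanish only as the rule space grows, remains open. △

### 1.3 Outline of Proof

A random rule typically spreads a single discrepancy to many neighbours, so coupling the noise step by step is of no use when $\varepsilon$ is small. We instead couple a whole space-time pyramid at once. It suffices to show that changing one initial symbol barely changes the law of the pyramid's outer shell. This must hold for every initial state.

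*Large neighbourhoods.* Suppose first that every space-time point has its own independent table. We expand the influence of the changed symbol as a sum over paths of Fourier modes. These paths are orthogonal, and noise damps a path according to its total weight. We stop each path once the damping outweighs the number of modes of its current weight. An unstopped path must grow exponentially, whereas the pyramid grows polynomially.

To pass to a single table, we reveal part of the noise. Each window then carries a signature which identifies the point at which it was read. Different points therefore consult essentially disjoint parts of the table. No single row is likely to be consulted, and this gives enough concentration for a union bound over initial states.

*Large alphabets.* When $K$ is bounded, most windows contain no fresh noise and there is no signature. We instead count degrees of freedom: each symbol is a variable and each application of the rule is a constraint. Another comparison of exponential with polynomial growth gives a set of interior points over which we can average. This removes every constraint affected by the changed symbol. A second moment estimate justifies the count.

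## 2 Previous Work and Comparison

### 2.1 Previous Work

A PCA has *positive rates* if every row has full support. Toom [Too80] constructed non-ergodic examples for $d\ge2$. The positive rates conjecture asserted that none exists for $d=1$, and Gács [Gác86, Gác01] disproved it. See [TVS+90] for background.

Ergodicity criteria for general rules, such as Dobrushin's condition and the envelope method [BMM13], are designed for high noise. At low noise, [MST19] treats several structured families, including nilpotent rules, permutive rules and rules with a spreading symbol. Taati [Taa21] proved exponential ergodicity for reversible rules with additive noise. Marcovici and Taati [MT26] extended this to every positive-rate PCA with an invariant Bernoulli measure. In continuous time, Głuchowski and Menz [GM26] treat spin systems which satisfy a sign condition called patch positivity.

For the smallest neighbourhood, much of the parameter space is understood. Standard methods cover more than $90\%$ of the cube of symmetric two-neighbour binary tables [TVS+90, Chapter 7]; see also [Cas23].

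Asymptotic densities of properties of deterministic rules are studied by Boyer and Theyssier [BT09]. Gravner and Kulhanek [GK26] analyse random deterministic rules through de Bruijn graphs.

### 2.2 Comparison and Origin of Techniques

A random rule depends on all $K$ of its inputs with high probability. Dobrushin's condition then reads $(1-\varepsilon)K<1$, whereas Theorem B needs only $\varepsilon\ge C(\log K)/K$. We assume no monotonicity or algebraic structure, and we have no formula for the invariant distribution. To our knowledge, ergodicity of almost all rules at small noise was not previously known in any dimension.

Exceptional rules cannot be removed from Theorem A. For $d\ge2$, apply Toom's rule to the indicators of non-zero symbols. This gives a rule in every rule space which is non-ergodic for all sufficiently small $\varepsilon$, uniformly in $q$ and $r$. Also, ergodicity need not be monotone in $\varepsilon$ [MST25], so one noise level does not control the others.

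Lemma 3.1 is a finite-size criterion in the tradition of Maes and Shlosman [MS91], proved by path coupling [BD97] over many steps. Orthogonality of Fourier paths is the classical counterpart of the Pauli path method for noisy random quantum circuits [AGL+23]. Loss of memory in such circuits under non-unital noise is studied in [MAG+24, RCS26]. Their gates are independent, whereas we reuse one table everywhere. The count in §5 adapts the safe extensions of Shelah and Spencer [SS88, Spe90].

We prove the versions of these tools which we need. Apart from textbook facts, we quote only Talagrand's convex distance inequality.

## 3 Preliminaries

### 3.1 Notation and Terminology

**Terminology**

* A *cell* is a pair $v=(i,t)\in\mathbb Z^d\times\mathbb N_0$. Write $X_v:=X_i^t$.
* For $t\ge1$, the *parent* of $v$ at *offset* $j\in\mathcal N$ is $(i+j,t-1)$. The symbols at the parents form the window $W_v$.
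* Two initial states are *adjacent* if they agree away from the origin.
* We order cells by time and then lexicographically. This order $\prec$ is translation invariant, and parents precede their children.

**Notation**

* With $|i|$ the supremum norm, the *level* of $(i,t)$ is $2t+\lceil|i|/r\rceil$. The level of a parent is lower than that of its child by $1$, $2$ or $3$.
* Let $\ell$ be a positive multiple of $3$. The *pyramid* $R$ is the set of cells of level at most $\ell$. It contains all parents of its cells.
* The *shell* $B$ is the set of cells of $R$ with time at least $1$ and level at least $\ell-2$.
* Set $V:=\ell(4r\ell+1)^d$. Then
$$|R|\le V\le2^d\ell^{d+1}K.\tag{3.1}$$
* For adjacent $x$ and $x'$, set
$$\Delta(x,x'):=\bigl\|\mathbb P_x(X_B\in\cdot)-\mathbb P_{x'}(X_B\in\cdot)\bigr\|_{\mathrm{TV}}.$$
Write $\Delta$ for the maximum over adjacent pairs. Only initial symbols in $R$ matter, so there are at most $q^{V+1}$ pairs to consider.
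* For a finite set $I$ and $\alpha,y\in A^I$, write $\chi_\alpha(y):=\exp(2\pi\mathrm i\sum_v\alpha_vy_v/q)$. Let $|\alpha|$ be the number of non-zero coordinates of $\alpha$. For a complex measure $\mu$, write $\mu(\chi_\alpha):=\sum_y\mu(y)\chi_\alpha(y)$.

### 3.2 Path Coupling Criterion

**Lemma 3.1.** *If $\Delta\le1/(2V)$, then (1.1) holds, both on $\mathbb Z^d$ and on every torus of side $n>4r\ell$.*

*Proof.* Let $x$ and $x'$ be adjacent. Couple the two copies of $X_B$ optimally, and extend each to $R$ by its conditional law. Generate the remaining cells in order of time, using the same independent uniform variables in both copies.

A cell outside $R$ can disagree only if one of its parents does. Any such parent in $R$ lies in $B$ or is a time-$0$ cell other than $(0,0)$. So if the copies agree on $B$, then they agree outside $R$, and in particular at time $\ell$. In any case, every disagreement at time $\ell$ descends from $R$, and so lies within distance $2r\ell$ of the origin.

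For a local function $\varphi$, let $\operatorname{osc}_j\varphi$ be the largest change caused by altering coordinate $j$. The coupling and translation invariance give
$$\operatorname{osc}_i(P^\ell\varphi)\le\Delta\sum_{j:\,|j-i|\le2r\ell}\operatorname{osc}_j\varphi,$$
where $P$ is the transition operator. Summing over $i$ shows that $P^\ell$ contracts $\sum_j\operatorname{osc}_j$ by a factor $\frac12$. Hence
$$\sup P^t\varphi-\inf P^t\varphi\le2^{-\lfloor t/\ell\rfloor}\sum_j\operatorname{osc}_j\varphi.$$
An invariant distribution exists by compactness. Taking $\varphi$ to be the indicator of an event on $J$ gives (1.1).

On the torus, define levels using the torus distance. The pyramid does not wrap around, so the same proof applies. ∎

Suppose that each row of a table is changed by at most $\zeta$ in total variation. Coupling cell by cell shows that
$$\Delta\text{ changes by at most }2V\zeta.\tag{3.2}$$

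### 3.3 Concentration

Let $E$ be a measurable subset of a finite product of probability spaces. Define
$$d_E(\omega):=\sup_{u\ge0,\ \|u\|_2\le1}\ \inf_{\omega'\in E}\ \sum_{w:\,\omega_w\ne\omega'_w}u(w).$$
Talagrand's inequality [Tal95, §4.1] states that $\mathbb P(E)\,\mathbb P(d_E\ge s)\le e^{-s^2/4}$ for all $s\ge0$. We use it in the following form.

**Lemma 3.2.** *Let $E$ and $E'$ be measurable, with $\mathbb P(E)\ge\frac12$. Suppose that for every $\omega\in E'$ there is a vector $u\ge0$ such that*
$$\sum_wu(w)\le2V,\qquad\max_wu(w)\le2V\kappa,\qquad\sum_{w:\,\omega_w\ne\omega'_w}u(w)\ge\frac1{8V}\quad\text{for all }\omega'\in E.$$
*Then $\mathbb P(E')\le2\exp\bigl(-1/(2^{10}V^4\kappa)\bigr)$.*

*Proof.* We have $\|u\|_2\le2V\sqrt\kappa$, so $d_E\ge1/(16V^2\sqrt\kappa)$ on $E'$. ∎

## 4 Fast Mixing with Large Neighbourhoods: $K\to\infty$

### 4.1 Set-Up and Main Theorem

We formalise the revealed part of the noise as a *hint*. Let $\mathcal H$ be a finite set with a probability distribution $\sigma$. A *hinted table* $\xi$ has rows $\xi(w)=(\xi(w,h))_{h\in\mathcal H}$, where each $\xi(w,h)$ is a distribution on $A$.

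> Give the cells iid hints $H_v\sim\sigma$. For each cell $v$ of positive time, draw $X_v$ from $\xi(W_v,H_v)$.

This realises the PCA with table $p(w)=\sum_h\sigma(h)\xi(w,h)$.

A random hinted table is *$\gamma$-damped*, for $\gamma\in(0,1]$, if its rows are iid and each hint $h$ is of one of the following two types.

* *Pinning:* there is a symbol $a(h)$ such that $\xi(w,h)$ is almost surely the point mass at $a(h)$.
* *Damping:* $\mathbb E\,|\xi(w,h)(\chi_a)|^2\le1-\gamma$ for all non-zero $a\in A$.

A *test* is a deterministic set $\mathcal T\subseteq A^{\mathcal N}\times\mathcal H^{\mathcal N}$. Let $v$ be a cell of time at least $2$. A window $w$ *passes at* $v$ if the pair formed by $w$ and the hints at the parents of $v$ lies in $\mathcal T$.

A hinted table is *$\kappa$-good* if the following hold for all $x$, all $w$ and all cells $v\prec v'$ of time at least $2$:

* **(G1)** $\mathbb P_x(W_v=w)\le\kappa$;
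* **(G2)** $\mathbb P_x(W_v\text{ does not pass at }v)\le\kappa$;
* **(G3)** $\mathbb P_x(W_v\text{ passes at }v')\le\kappa$.

These probabilities are over the hints and the dynamics, with the table held fixed.

**Theorem 4.1.** *There is a constant $C_1=C_1(d)$ with the following property. Fix a test and let $\xi$ be $\gamma$-damped. Suppose that*
$$\Lambda\ge\max\{C_1,K,1/\gamma,\log q\},\qquad0<\kappa\le\Lambda^{-C_1},\qquad\ell:=3(\lceil\Lambda^4\rceil+1).$$
*Then*
$$\mathbb P\bigl(\xi\text{ is $\kappa$-good and }\Delta>1/(4V)\bigr)\le\exp(-\kappa^{-1/2}).$$

By (3.1), we have $V\le\Lambda^{4d+6}$ when $C_1$ is large. We treat independent tables in §4.2 and reduce to that case in §4.3.

### 4.2 Independent Tables

We begin with a general estimate for products of random Markov kernels.

**Lemma 4.2.** *Let $I_0,\dots,I_n$ be sets of size at most $V$, and let $\eta\in(0,1]$. Let $Q_1,\dots,Q_n$ be independent random Markov kernels, with $Q_k$ from $A^{I_{k-1}}$ to $A^{I_k}$. Suppose that, for each $k$:*

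1. *for every $z$, the kernel $y\mapsto Q_k(y+z,\cdot)$ has the same law as $Q_k$;*
2. *$\mathbb E\,|Q_k\chi_\alpha(y)|^2\le e^{-\eta|\alpha|}$ for all $\alpha$ and $y$.*

*Let $\delta\in(0,\frac12]$ and $D:=\eta^{-1}\log(qV/\delta^2)$. If $n\ge1+D\log(DV)$, then any two fixed distributions $\mu$ and $\mu'$ on $A^{I_0}$ satisfy*
$$\mathbb E\,\|(\mu-\mu')Q_1\cdots Q_n\|_1\le3n\delta.$$

*Proof.* Expand $Q_k\chi_\alpha=\sum_\beta c_k(\beta,\alpha)\chi_\beta$. Translating the input by $z$ multiplies $c_k(\beta,\alpha)$ by $\chi_\beta(z)$. The two hypotheses and Parseval's identity therefore give
$$\mathbb E\bigl[c_k(\beta,\alpha)\overline{c_k(\beta',\alpha)}\bigr]=0\quad\text{for }\beta\ne\beta',\qquad\sum_\beta e^{\eta|\alpha|}\,\mathbb E|c_k(\beta,\alpha)|^2\le1.\tag{4.1}$$

Give a path $(\alpha_0,\dots,\alpha_k)$ the *amplitude*
$$(\mu-\mu')(\chi_{\alpha_0})\prod_{j=1}^kc_j(\alpha_{j-1},\alpha_j).$$
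The Fourier coefficient of $(\mu-\mu')Q_1\cdots Q_k$ at $\alpha$ is the sum of the amplitudes of paths with $\alpha_k=\alpha$. Since $Q_j1=1$ and $(\mu-\mu')(1)=0$, every path which visits $0$ has amplitude $0$.

Set $S_k:=|\alpha_1|+\dots+|\alpha_k|$. A path *stops* at the first $k\ge1$ for which $S_k\ge D|\alpha_k|$.

Every path of non-zero amplitude stops by step $n$. Otherwise, $S_k-S_{k-1}>S_k/D$ for all $k\le n$, and so $S_k\ge e^{1/D}S_{k-1}$. As $S_1\ge1$, this gives
$$S_n\ge e^{(n-1)/D}\ge DV\ge D|\alpha_n|,$$
which is a contradiction.

Let $\nu_k$ be the complex measure on $A^{I_k}$ whose Fourier coefficient at $\alpha$ is the total amplitude of paths which stop at step $k$ with $\alpha_k=\alpha$. Comparing Fourier coefficients gives
$$(\mu-\mu')Q_1\cdots Q_n=\sum_{k=1}^n\nu_kQ_{k+1}\cdots Q_n.\tag{4.2}$$

Consider two distinct paths with the same endpoint. For some $j$, they agree at step $j$ and differ at step $j-1$. By independence and (4.1), their amplitudes are orthogonal. Every path contributing to $\nu_k(\chi_\alpha)$ has $S_k\ge D|\alpha|$, so
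$$\mathbb E|\nu_k(\chi_\alpha)|^2\le4e^{-\eta D|\alpha|}\sum_{\alpha_0,\dots,\alpha_{k-1}}\ \prod_{j=1}^ke^{\eta|\alpha_j|}\,\mathbb E|c_j(\alpha_{j-1},\alpha_j)|^2\le4e^{-\eta D|\alpha|}.$$
Here $\alpha_k=\alpha$, and the last step sums over $\alpha_0,\alpha_1,\dots$ in turn using (4.1).

There are at most $(qV)^s$ choices of $\alpha$ with $|\alpha|=s$, and $\nu_k(\chi_0)=0$. By Cauchy–Schwarz and Parseval,
$$\mathbb E\|\nu_k\|_1^2\le\sum_\alpha\mathbb E|\nu_k(\chi_\alpha)|^2\le4\sum_{s\ge1}\delta^{2s}\le8\delta^2.$$
Markov kernels do not increase $\|\cdot\|_1$, so (4.2) completes the proof. ∎

We now apply this estimate to the pyramid.

**Lemma 4.3.** *Take $\Lambda$ and $\ell$ as in Theorem 4.1. Fix the hints and an adjacent pair $(x,x')$. Let the cells of time $1$ use an arbitrary fixed hinted table. Let each later cell of $R$ use its own independent copy of a $\gamma$-damped table. Given the tables, consider the total variation distance between the laws of $X_B$ from $x$ and from $x'$. Its expectation is at most $1/(32V)$.*

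*Proof.* Let $n:=\lceil\Lambda^4\rceil$. For $0\le k\le n$, let $L_k$ be the set of cells of positive time with level in $(3k,3k+3]$. Then $L_n=B$, and $L_0$ is the set of children of $(0,0)$. For $k\ge1$, every parent of a cell of $L_k$ has time $0$ or lies in $L_{k-1}\cup L_k$.

The time-$1$ symbols outside $L_0$ have the same law from $x$ and $x'$. They are independent of $X_{L_0}$ and of the random tables. By convexity, we may condition on them.

Set $I_0:=L_0$. For $k\ge1$, let $I_k$ consist of the cells of $L_k$ with time at least $2$ and a non-pinning hint. All other cells of positive time in $R$ now have known symbols. Given the tables, $(X_{I_k})_k$ is a Markov chain. Its kernels $Q_k$ are the same from $x$ and $x'$, and they are independent because they use different tables.

*Hypothesis 1.* Translating the input of $Q_k$ amounts to translating the argument of each table by a fixed window. This preserves the law of the tables, as their rows are iid.

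*Hypothesis 2.* Let $Y$ and $Y'$ be independent samples from $Q_k(y,\cdot)$, given the tables. Then
$$\Phi(\alpha):=\mathbb E\,\chi_\alpha(Y-Y')=\mathbb E|Q_k\chi_\alpha(y)|^2.$$
For $\alpha\ne0$, let $v$ be the last cell in its support, and set $a:=\alpha_v$. Write
$$s_0:=|\mathbb E\,\xi(w,H_v)(\chi_a)|^2,\qquad s:=\mathbb E|\xi(w,H_v)(\chi_a)|^2,\qquad\text{so that }0\le s_0\le s\le1-\gamma.$$
Condition on both samples at all cells preceding $v$. These values are independent of the table at $v$. The conditional expectation of $\chi_a(Y_v-Y'_v)$ is therefore
$$s_0+(s-s_0)\,\mathbf 1\{\text{the two windows at $v$ agree}\}.$$
The indicator is the average of $\chi_\beta(Y-Y')$ over all $\beta$ supported on the parents of $v$ in $I_k$.

Thus $\Phi(\alpha)$ is a combination of values $\Phi(\alpha')$ with non-negative coefficients of total $s\le e^{-\gamma}$. Each $\alpha'$ is supported strictly before $v$ and satisfies $|\alpha'|\ge|\alpha|-K-1$. Since $\Phi(0)=1$, induction on $v$ gives
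$$\Phi(\alpha)\le e^{-\gamma|\alpha|/(K+1)}.$$

Apply Lemma 4.2 with $\eta:=1/(2\Lambda^2)$ and $\delta:=e^{-\Lambda}$. For large $\Lambda$, we have $D\le8\Lambda^3$ and $1+D\log(DV)\le n$. The expected distance is at most $\frac32ne^{-\Lambda}\le1/(32V)$. ∎

### 4.3 Splitting a Single Table

*Proof of Theorem 4.1.* Fix an adjacent pair $(x,x')$. Let $\mathcal W_0$ be the set of windows read by time-$1$ cells of $R$, from either $x$ or $x'$. Then $|\mathcal W_0|\le2V$. We condition throughout on the rows indexed by $\mathcal W_0$. Write $R_2$ for the set of cells of $R$ with time at least $2$.

Given the hints, the *owner* of a window $w\notin\mathcal W_0$ is the last cell of $R_2$ at which $w$ passes, if there is one. Windows in $\mathcal W_0$ have no owner. We define the *split system* of $\xi$ as follows.

> Cells of time $1$ use $\xi$. A cell $v\in R_2$ uses the row $\xi(w)$ for each window $w$ which it owns. For every other window, it uses an independent auxiliary row of its own, with the common row law.

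Given the hints, the tables used by the cells of $R_2$ are independent, with iid rows.

Given $\xi$, the hints and the auxiliary rows, consider the distance between the two laws of $X_B$ in the split system. Let $F(\xi)$ be its average over the hints and auxiliary rows. Lemma 4.3 gives $\mathbb EF\le1/(32V)$. Hence
$$E:=\{F\le1/(16V)\}$$
has probability at least $\frac12$.

Let $\xi$ be $\kappa$-good, and let $\xi'$ be any hinted table agreeing with it on $\mathcal W_0$. Run the true system of $\xi$ and the split system of $\xi'$ from the same state, with the same hints and uniform variables. They agree on $R$ unless, for some $v\in R_2$, the true window $W_v$ is not owned by $v$ or satisfies $\xi(W_v)\ne\xi'(W_v)$.

If $v$ does not own $W_v$, then $W_v$ lies in $\mathcal W_0$, or does not pass at $v$, or passes at a later cell of $R_2$. By (G1)–(G3), this has probability at most
$$2V\kappa+\kappa+V\kappa\le4V\kappa.$$
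Using the true system of $\xi$, define
$$u(w):=\sum_{v\in R_2}\bigl(\mathbb P_x(W_v=w)+\mathbb P_{x'}(W_v=w)\bigr).$$
Then $\sum_wu(w)\le2V$ and $\max_wu(w)\le2V\kappa$. The two couplings and convexity give
$$\Delta(x,x')\le F(\xi')+8V^2\kappa+\sum_{w:\,\xi(w)\ne\xi'(w)}u(w),\tag{4.3}$$
where the left-hand side refers to $\xi$.

For large $C_1$, we have $8V^2\kappa\le1/(16V)$. So if $\Delta(x,x')>1/(4V)$ and $\xi'\in E$, then the sum in (4.3) is at least $1/(8V)$. Apply Lemma 3.2 to the rows outside $\mathcal W_0$, remove the conditioning and sum over adjacent pairs. This gives
$$\mathbb P\bigl(\xi\text{ is $\kappa$-good},\ \Delta>1/(4V)\bigr)\le2q^{V+1}\exp\bigl(-1/(2^{10}V^4\kappa)\bigr).$$
We have $\log q\le\Lambda$, $V\le\Lambda^{4d+6}$ and $\kappa\le\Lambda^{-C_1}$. The right-hand side is thus at most $\exp(-\kappa^{-1/2})$ for large $C_1$. ∎

### 4.4 Random Rules with a Noise Matrix

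**Corollary 4.4.** *Let $\varepsilon\in(0,1]$, and fix a noise matrix $\theta$ with all entries at least $\varepsilon/q$. Let $f$ have iid entries. Suppose that*
$$\Lambda\ge\max\{C_1,K,2/\varepsilon,\log q\}\qquad\text{and}\qquad\varepsilon K\ge4C_1\log\Lambda.$$
*With $\ell$ as in Theorem 4.1, we have $\mathbb P(\Delta>1/(4V))\le\exp(-e^{\varepsilon K/8})$.*

*Proof.* Write
$$\theta(a,b)=\frac\varepsilon{2q}+\Bigl(1-\frac\varepsilon2\Bigr)\theta'(a,b).$$
Then $\theta'$ is stochastic, with entries at least $\varepsilon/(2q)$.

Let $\mathcal H:=A\cup\{*\}$. Each hint $a\in A$ has probability $\varepsilon/(2q)$ and pins the cell to $a$. For the remaining hint, set $\xi(w,*):=\theta'(f(w),\cdot)$. This distribution has a uniform component of mass $\varepsilon/2$, so $\xi$ is $(\varepsilon/2)$-damped.

A window $w$ passes against hints $(h_j)_j$ if $h_j\in\{*,w_j\}$ for every $j$. We claim that $\xi$ is $e^{-\varepsilon K/4}$-good for every $f$.

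Given the preceding time step, the parents of a cell are independent, and each takes any given value with probability at most $1-\varepsilon/2$. This proves (G1). The probability in (G2) is $0$.

For (G3), let $u_j$ and $u'_j$ be the parents of $v$ and $v'$ at offset $j$. Then $u_j\prec u'_j$. Reveal the hints and symbols of the finitely many ancestors of $v$ and $v'$ in the order $\prec$. When $H_{u'_j}$ is revealed, $X_{u_j}$ is already known. The conditional probability that $H_{u'_j}\notin\{*,X_{u_j}\}$ is $(q-1)\varepsilon/(2q)\ge\varepsilon/4$. Hence $W_v$ passes at $v'$ with probability at most $(1-\varepsilon/4)^K$.

Theorem 4.1 now applies with $\kappa:=e^{-\varepsilon K/4}$. ∎

*Proof of Theorem B.* Take $\Lambda:=K$. If $C$ is large, then $C(\log K)/K\le\varepsilon\le1$ implies the hypotheses of Corollary 4.4.

Partition $[0,1]^{q\times q}$ into cubes of side $1/(8qV^2)$. Select one admissible noise matrix from each cube which contains one. The number selected is polynomial in $K$, with degree depending only on $d$ and $q$. For large $C$, a union bound shows that all of them satisfy $\Delta\le1/(4V)$, except with probability at most $\exp(-e^{\varepsilon K/10})$.

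By (3.2), every admissible matrix then satisfies $\Delta\le1/(2V)$. Lemma 3.1 completes the proof. ∎

### 4.5 Uniformly Random Tables

Let $d=1$ and $q=2$. Identify the row $p(w)$ with the probability which it gives to $1$, and let these numbers be iid uniform on $[0,1]$. Call $w$ *extreme* if
$$\min\{p(w),1-p(w)\}<K^{-1/4}.$$
There is no added noise here, so we must first show that no configuration can avoid the randomness in the table.

**Lemma 4.5.** *With probability $1-O(K^{-1/8})$, the following holds. In every configuration, at least $K/4$ of the windows centred at any $K$ consecutive sites are not extreme.*

*Proof.* Consecutive windows form a walk in the de Bruijn graph on $\{0,1\}^K$. A step deletes the first letter and appends a new one.

A simple cycle with $m$ vertices is determined by its $m$ appended letters, so there are at most $2^m$ such cycles. For $m\ge K/2$, there are at most $2^{K+m}\le8^m$ simple paths with $m$ vertices.

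Among $m$ distinct windows, more than half are extreme with probability at most $2^m(2K^{-1/4})^{m/2}$. Sum over all the cycles and paths above. With probability $1-O(K^{-1/8})$, at most half the vertices of each are extreme.

Loop erasure partitions the $K$ terms of a walk into simple cycles and one simple path. If the path has at least $K/2$ vertices, then at least $K/4$ of them are not extreme. Otherwise the cycles contain more than $K/2$ terms, and at least half of these are not extreme. ∎

*Proof of Theorem C.* Let the hints be fair bits, and set
$$\xi(w,1):=\operatorname{Bern}(\min\{2p(w),1\}),\qquad\xi(w,0):=\operatorname{Bern}(\max\{2p(w)-1,0\}).$$
Their average is $\operatorname{Bern}(p(w))$. For either hint, the Bernoulli parameter lies in $\{0,1\}$ with probability $\frac12$ and is otherwise uniform. Hence $\mathbb E|\xi(w,h)(\chi_1)|^2=\frac12+\frac16$, and $\xi$ is $\frac13$-damped.

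A cell with window $w$ agrees with its hint with probability $\frac12+\min\{p(w),1-p(w)\}$. Declare that a window passes if it agrees with the hints in at least $K/2+K^{3/4}/8$ positions. Set $\kappa:=\exp(-\sqrt K/32)$, and work on the event of Lemma 4.5.

For a cell $v$ of time $t\ge2$, condition on $X^{t-2}$. Its parents, together with their hints, are then independent. At least $K/4$ of them read windows which are not extreme. The probability in (G1) is thus at most $(1-K^{-1/4})^{K/4}\le\kappa$. The expected number of agreements is at least $K/2+K^{3/4}/4$, so Hoeffding's inequality gives (G2).

For (G3), reveal cells in order as in Corollary 4.4. The number of agreements between $W_v$ and the hints at the parents of $v'$ is $\operatorname{Bin}(K,\frac12)$. Hoeffding's inequality again gives the bound $\kappa$.

Thus $\xi$ is $\kappa$-good with probability $1-O(K^{-1/8})$. For large $K$, apply Theorem 4.1 with $\Lambda:=K$, and then Lemma 3.1. ∎

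## 5 Fast Mixing with Large Alphabets: $q\to\infty$

### 5.1 Set-Up and Main Theorem

In this section, $f$ is a uniformly random rule and the noise is uniform.

**Theorem 5.1.** *There is a constant $C_2=C_2(d)\ge1$ with the following property. Let $\Lambda\ge\max\{C_2,K\}$ be an integer, and suppose that $\log q\ge\Lambda^{C_2}$. Set $\ell:=3\Lambda^{2d+4}$. With probability at least $1-\exp(-q^{1/5})$, we have $\Delta\le1/(2V)$ for every $\varepsilon\in[1/\Lambda,1]$.*

By (3.1), $V$ is bounded by a power of $\Lambda$ depending only on $d$. Taking $C_2$ large, we may assume that $\Lambda$ and $q$ are large, and that
$$V\le\log q\qquad\text{and}\qquad(V+1)^V\le q^{1/4}.\tag{5.1}$$

Each cell of positive time is *reset* independently with probability $\varepsilon$. A reset cell receives a uniform symbol, and any other cell applies $f$. Let $Z$ be the set of reset cells in $R$.

Set $\tau:=\Lambda^2$. Call $Z$ *dense* if, for every $(i,t)\in R$ with $t\ge\tau$, it contains one of the cells $(i,t),(i,t-1),\dots,(i,t-\tau+1)$. For $\varepsilon\ge1/\Lambda$,
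$$\mathbb P(Z\text{ is not dense})\le Ve^{-\Lambda}\le1/(4V).\tag{5.2}$$

Fix a dense set $Z$ until §5.5. We classify the cells of $R$.

* A cell is *live* if it lies in $Z$ or has a live parent. Otherwise it is *frozen*. Write $\mathcal L$ for the set of live cells.
* A *gate* is a live cell outside $Z$. Its *scope* consists of itself and its live parents.

Every frozen cell has time less than $\tau$. Given an assignment $z$ of symbols to the frozen cells, we can *run the system from $z$*: reset cells receive uniform symbols and gates apply $f$.

Call two assignments $z$ and $z'$ *compatible* if they agree at all levels greater than $3\tau-3$.

### 5.2 Choice of Cells to Average Over

For $T\subseteq\mathcal L$, define
$$g(T):=|T|-\#\{\text{gates whose scope meets }T\}.$$
Choose $S$ to maximise $g$ over subsets of $\mathcal L\setminus B$, and to be minimal under inclusion among the maximisers. Then
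$$g(S')\le g(S)-1\qquad\text{for all }S'\subsetneq S.\tag{5.3}$$
Call a gate *inner* if its scope meets $S$, and *outer* otherwise.

**Lemma 5.2.** *Every outer gate has level greater than $3\tau$.*

*Proof.* Suppose that some outer gate has level at most $3\tau$, and let $T_0$ be its scope. Given $T_j$, let $G_j$ be the set of outer gates whose scopes meet $T_j$. Let $T_{j+1}$ be the union of these scopes.

Each $T_j$ is disjoint from $S$, and its cells have level at most $3\tau+3j$. For $j<j_*:=\ell/3-\tau$, it is therefore also disjoint from $B$. By maximality,
$$0\ge g(S\cup T_j)-g(S)=|T_j|-|G_j|.\tag{5.4}$$

From any gate, some chain of live parents reaches $Z$ in fewer than $\tau$ steps. If the gate has time at least $\tau$, take parents at offset $0$ and use density. Otherwise, follow arbitrary live parents.

Follow such a chain from a gate of $G_j$ until it first leaves $G_j$. It must do so, because reset cells are not gates. The cell reached lies in $T_{j+1}\setminus G_j$. Any one cell is reached from at most
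$$\tau(2r\tau+1)^d\le\tau^{d+1}K\le\Lambda^{2d+3}=:\rho$$
gates. Since $G_j\subseteq T_{j+1}$, it follows from (5.4) that
$$|T_{j+1}|\ge(1+1/\rho)|G_j|\ge(1+1/\rho)|T_j|.$$
As $j_*\ge(\Lambda-1)\rho$, we obtain $V\ge|T_{j_*}|\ge2^{\Lambda-1}$. This is impossible for large $\Lambda$. ∎

### 5.3 Second Moment Estimate

Set $U:=\mathcal L\setminus S$. This set contains every live cell of $B$. Let $\delta_f(z,z')$ be the total variation distance between the laws of $X_U$ when the system is run from $z$ and from $z'$.

**Lemma 5.3.** *For every compatible pair $(z,z')$, we have $\mathbb E\,\delta_f(z,z')\le q^{-1/3}$.*

*Proof.* Call an assignment of symbols to a set of live cells *generic* if it is injective and avoids all symbols of $z$ and $z'$. When a generic assignment is extended cell by cell, at most $2V$ symbols are forbidden at each step. So at least a proportion $1-2V^2/q$ of its extensions to $\mathcal L$ are generic.

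Give the frozen cells the values $z$. Say that a gate *holds* for $y$ if its symbol equals $f$ applied to its window.

Under a generic assignment, distinct gates whose scopes have been assigned have distinct windows. Indeed, one of them has a live parent at some offset $j$. The other's parent at offset $j$ is a different cell, and so has a different symbol.

The law of $X_{\mathcal L}$ is
$$\mu(y)=q^{-|Z|}\mathbf 1\{\text{all gates hold for }y\}.$$
For generic $y$, it follows that $\mathbb E\mu(y)=q^{-|\mathcal L|}$. Hence
$$\mathbb E\,\mu(\text{non-generic assignments})\le2V^2/q.\tag{5.5}$$

Abbreviate $g:=g(S)$. For generic $\bar y\in A^U$, let $O(\bar y)$ be the event that all outer gates hold. Define
$$\nu(\bar y):=q^{g-|Z|}\mathbf 1_{O(\bar y)},$$
and set $\nu:=0$ on non-generic assignments. For generic $\bar y$, we have $\mathbb E\nu(\bar y)=q^{-|U|}$.

By Lemma 5.2, the parents of outer gates have level greater than $3\tau-3$. Thus $\nu$ is the same for $z$ and $z'$. It suffices to prove that $\mathbb E\|\mu_U-\nu\|_1\le q^{-1/3}$.

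Fix a generic $\bar y$, and write $O:=O(\bar y)$. Let $N$ count its generic extensions for which all gates hold. These extensions have total $\mu$-mass $\nu(\bar y)q^{-g}N$. Given $O$, each inner gate holds independently with probability $1/q$ for any one generic extension. Therefore
$$(1-2V^2/q)\,q^g\le\mathbb E[N\mid O]\le q^g.\tag{5.6}$$

Now let $y$ and $y'$ be generic extensions of $\bar y$, and set
$$S':=\{v\in S:y'_v\text{ is not a symbol of }y\}.$$
Given $y$ and $S'$, there are at most $q^{|S'|}V^{|S\setminus S'|}$ choices of $y'$.

Condition on all gates holding for $y$. This fixes $f$ on their windows, with values among the symbols of $y$. All other entries of $f$ remain independent and uniform.

Consider a gate $v$ whose scope meets $S'$. Suppose that its $y'$-window is one of the fixed windows. Then none of its parents lies in $S'$, so $v\in S'$, and the gate cannot hold for $y'$. If this happens for no such gate, then all these gates use distinct unfixed entries of $f$. In either case, the conditional probability that all gates hold for $y'$ is at most $q^{g(S')-|S'|}$.

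Summing over $y$ and $y'$, and using (5.1), (5.3) and (5.6), gives
$$\mathbb E[N^2\mid O]\le q^g\sum_{S'\subseteq S}V^{|S\setminus S'|}q^{g(S')}\le q^{2g}\bigl(1+(V+1)^V/q\bigr)\le q^{2g}(1+q^{-3/4}).$$
Together with (5.6), this yields
$$\mathbb E\bigl[(q^{-g}N-1)^2\bigm|O\bigr]\le q^{-3/4}+4V^2/q\le2q^{-3/4}.$$
Finally, apply Cauchy–Schwarz, sum over $\bar y$ and add (5.5). We obtain
$$\mathbb E\|\mu_U-\nu\|_1\le\sqrt2\,q^{-3/8}+2V^2/q\le q^{-1/3}.\qquad∎$$

### 5.4 Absence of Likely Symbols

To use Lemma 3.2, we need a counterpart of (G1). Let $\psi_f(z,a)$ be the probability that some live cell takes the symbol $a$ when the system is run from $z$.

**Lemma 5.4.** *For all $z$ and $a$, we have $\mathbb P\bigl(\psi_f(z,a)>q^{-1/2}\bigr)\le\exp(-q^{1/4})$.*

*Proof.* Set $m:=\lceil q^{1/4}\rceil$. Perform $m$ runs with the same $f$ and independent reset symbols. Process the runs in turn, and the cells of each run in the order $\prec$. Draw each entry of $f$ when it is first needed.

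Call a run *clean* if every symbol drawn during it differs from $a$, from the symbols of $z$ and from all earlier draws. A run makes at most $V$ draws. Given the earlier runs, it fails to be clean with probability at most $3mV^2/q$.

We claim that each live cell of a clean run makes a new draw. This is clear for reset cells. For a gate $v$, choose a live parent $u$, at offset $j$. By induction, the symbol at $u$ has appeared at no other cell, in this run or an earlier one. Only $v$ has $u$ as its parent at offset $j$. So the window of $v$ has not been used before, which proves the claim.

In particular, no live cell of a clean run takes the symbol $a$. Hence
$$\mathbb E\,\psi_f(z,a)^m\le(3mV^2/q)^m.$$
By Markov's inequality and (5.1), the probability in the statement is at most $(3mV^2q^{-1/2})^m\le e^{-m}$. ∎

### 5.5 Proof of Large-Alphabet Mixing Theorem

*Proof of Theorem 5.1.* Fix a dense $Z$ and a compatible pair $(z,z')$. Call $f$ *light* if $\psi_f(z,a)$ and $\psi_f(z',a)$ are at most $q^{-1/2}$ for all $a$.

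For a light $f$, let $u(w)$ be the expected number of gates which read $w$, summed over a run from $z$ and a run from $z'$. Every gate has a live parent. Thus $\sum_wu(w)\le2V$ and $\max_wu(w)\le2Vq^{-1/2}$.

Running $f$ and another rule $f'$ with the same reset symbols gives
$$\delta_f(z,z')\le\delta_{f'}(z,z')+\sum_{w:\,f(w)\ne f'(w)}u(w).$$
By Lemma 5.3, the set $E:=\{f':\delta_{f'}(z,z')\le1/(8V)\}$ has probability at least $\frac12$. Lemma 3.2, with $\kappa:=q^{-1/2}$, and Lemma 5.4 now give
$$\mathbb P\bigl(\delta_f(z,z')>1/(4V)\bigr)\le2\exp\bigl(-q^{1/2}/(2^{10}V^4)\bigr)+2q\exp(-q^{1/4}).$$
There are at most $2^Vq^{2V}$ triples $(Z,z,z')$, and $V\le\log q$. So, with probability at least $1-\exp(-q^{1/5})$,
$$\delta_f(z,z')\le1/(4V)\qquad\text{for all dense $Z$ and all compatible }(z,z').\tag{5.7}$$

Fix a rule satisfying (5.7), a noise level $\varepsilon\ge1/\Lambda$ and an adjacent pair $(x,x')$. Condition on a dense reset set $Z$. The frozen cells then take deterministic values $z$ and $z'$.

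These values can differ only at $(0,0)$ and its descendants. A frozen descendant $(i,t)$ has $t<\tau$ and $|i|\le rt$, so its level is at most $3\tau-3$. Hence $z$ and $z'$ are compatible. In particular, they agree on $B$.

The live cells of $B$ lie in $U$. By (5.7), the two conditional laws of $X_B$ are therefore within distance $1/(4V)$. Averaging over $Z$ and using (5.2) gives $\Delta(x,x')\le1/(2V)$. ∎

## 6 Fast Mixing in All Large Rule Spaces: $M\to\infty$

It remains to check that the two regimes cover every large rule space.

*Proof of Theorem A.* Set $L:=\log M=K\log q$ and $c:=1/(6C_2)$. Assume that $L$ is large.

*Suppose that $K\le L^{3c}$.* Take $\Lambda:=\lfloor L^{3c}\rfloor$, so that $\Lambda\ge K$. Then
$$\log q\ge L^{1-3c}\ge L^{1/2}\ge\Lambda^{C_2}\qquad\text{and}\qquad1/\Lambda\le L^{-c}.$$
By Theorem 5.1, we have $\Delta\le1/(2V)$ for all $\varepsilon\in[L^{-c},1]$, except with probability at most
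$$\exp\bigl(-e^{\sqrt L/5}\bigr)\le\exp(-e^{L^c}).$$

*Suppose that $K>L^{3c}$.* Take $\Lambda:=2L$, so that $\Lambda\ge\max\{K,\log q\}$. For $\varepsilon\in[L^{-c},1]$, we have $2/\varepsilon\le\Lambda$ and $\varepsilon K\ge L^{2c}$. Corollary 4.4 therefore applies to each such $\varepsilon$.

Choose a grid in $[L^{-c},1]$ of mesh at most $1/(8V^2)$, with polynomially many points in $L$. We have $\Delta\le1/(4V)$ at all of them, except with probability at most
$$L^{O(1)}\exp\bigl(-e^{L^{2c}/8}\bigr)\le\exp(-e^{L^c}).$$
By (3.2), it follows that $\Delta\le1/(2V)$ on the whole interval.

In both cases, Lemma 3.1 gives exponential ergodicity, with a halving time polynomial in $L$. ∎

## References

[AGL+23] D. Aharonov, X. Gao, Z. Landau, Y. Liu and U. Vazirani (2023). A polynomial-time classical algorithm for noisy random circuit sampling. *Proc. 55th STOC*.

[BD97] R. Bubley and M. Dyer (1997). Path coupling: a technique for proving rapid mixing in Markov chains. *Proc. 38th FOCS*.

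[BMM13] A. Bušić, J. Mairesse and I. Marcovici (2013). Probabilistic cellular automata, invariant measures, and perfect sampling. *Adv. Appl. Probab.* **45**.

[BT09] L. Boyer and G. Theyssier (2009). On local symmetries and universality in cellular automata. arXiv:0902.1253.

[Cas23] J. Casse (2023). Ergodicity of some probabilistic cellular automata with binary alphabet via random walks. *Electron. J. Probab.* **28**.

[Gác86] P. Gács (1986). Reliable computation with cellular automata. *J. Comput. System Sci.* **32**.

[Gác01] P. Gács (2001). Reliable cellular automata with self-organization. *J. Stat. Phys.* **103**.

[GK26] J. Gravner and T. Kulhanek (2026). Random cellular automata and deBruijn graphs. arXiv:2610.31764.

[GM26] M. Głuchowski and G. Menz (2026). Ergodicity without monotonicity: patch-positive spin systems. arXiv:2611.17861.

[MAG+24] A. A. Mele, A. Angrisani, S. Ghosh, S. Khatri, J. Eisert, D. Stilck França and Y. Quek (2024). Noise-induced shallow circuits and absence of barren plateaus. arXiv:2403.13927.

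[MS91] C. Maes and S. B. Shlosman (1991). Ergodicity of probabilistic cellular automata: a constructive criterion. *Comm. Math. Phys.* **135**.

[MST19] I. Marcovici, M. Sablik and S. Taati (2019). Ergodicity of some classes of cellular automata subject to noise. *Electron. J. Probab.* **24**, no. 41.

[MST25] H. Marsan, M. Sablik and I. Törmä (2025). A perturbed cellular automaton with two phase transitions for the ergodicity. arXiv:2507.03485.

[MT26] I. Marcovici and S. Taati (2026). Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful. arXiv:2605.16904.

[RCS26] On the complexity of random circuit sampling under general single-qubit noise (2026). arXiv:2612.34989.

[Spe90] J. Spencer (1990). Counting extensions. *J. Combin. Theory Ser. A* **55**.

[SS88] S. Shelah and J. Spencer (1988). Zero-one laws for sparse random graphs. *J. Amer. Math. Soc.* **1**.

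[Taa21] S. Taati (2021). Reversible cellular automata in presence of noise rapidly forget everything. arXiv:2105.00725.

[Tal95] M. Talagrand (1995). Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS* **81**.

[Too80] A. L. Toom (1980). Stable and attractive trajectories in multicomponent systems. In *Multicomponent Random Systems*, Marcel Dekker.

[TVS+90] A. L. Toom, N. B. Vasilyev, O. N. Stavskaya, L. G. Mityushin, G. L. Kurdyumov and S. A. Pirogov (1990). Discrete local Markov systems. In *Stochastic Cellular Systems: Ergodicity, Memory, Morphogenesis*, Manchester University Press.
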